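\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\normL}[1]{\lvert #1\rvert_L}

\title{\Large Singularities of the cosmological time and Cauchy Busemann functions in rough spacetimes:\\ invariance, uniqueness and propagation from a Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

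\begin{document}
\maketitle

\begin{abstract}
\noindent Minguzzi has proved that, for a smooth metric, the singularities of a regular cosmological time and of a Cauchy Busemann function persist along unique inextendible timelike curves, the trajectories of a locally Lipschitz semi-flow. We show that this requires no control of the Weyl curvature. Invariance, uniqueness and global propagation hold for every continuous metric with first derivatives in $L^2_tL^\infty_x$ whose Ricci tensor is bounded on average in tubes around timelike curves. This class contains impulsive gravitational waves and null or spacelike thin shells. The semi-flow is locally H\"older, and the strength of a singularity is bounded below by a power of its initial value. With an arbitrarily small amount of additional H\"older regularity, the semi-flow is locally Lipschitz and the strength decays at most exponentially. This applies to the vacuum developments of $H^s$ data, $s>2$, whose metrics need not be Lipschitz. The tube condition is sharp up to a power of a logarithm: there is a metric, of class $W^{2,p}$ for all finite $p$, for which every singularity disappears in finite time and trajectories branch. Timelike thin shells can have the same effect.
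\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

In the adhesion model of structure formation \cite{GSS}, streams of freely falling matter collide along shocks, which then survive and carry the matter with them. There is a relativistic version of this picture. The streams are the longest worldlines issuing from the initial singularity, their potential is the cosmological time $\tau$ of Andersson, Galloway and Howard \cite{AGH}, and the shocks are the points where $\tau$ is not differentiable. The Cauchy Busemann function $b$ of \cite{MinB} plays the same role with past and future exchanged.

For smooth metrics, Minguzzi \cite[Theorems~1.1--1.4]{MinS} established three properties of these singular sets. They are invariant along the causal curves of a natural cone structure, these curves are unique, and so every singularity propagates along an inextendible timelike curve. His proofs use convex normal neighbourhoods, the Gauss lemma and semiconvexity with a linear modulus. The estimates behind these tools involve the full curvature tensor.

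The Einstein equations prescribe only the Ricci tensor, and many of their solutions have no pointwise curvature bound. The Weyl tensor of an impulsive gravitational wave contains a Dirac mass \cite{KP}. The vacuum equations can be solved for $H^s$ data with any $s>2$ \cite{KR,ST}, and the Christoffel symbols are then unbounded in general. At such regularity the three properties cannot be taken for granted. They already fail for some metrics which are $C^{1,\alpha}$ for every $\alpha<1$ (Theorem~\ref{thm:example}).

We prove that a bound on the Ricci tensor restores all three. In physical terms, these rough gravitational waves can neither heal a shock nor split its trajectory.

\subsection{Setting and notation}

Let $M$ be a smooth manifold of dimension $n+1$ with a continuous, time-oriented, globally hyperbolic metric $g$ of signature $(-,+,\dots,+)$. Causal curves are locally Lipschitz. We write $\normL X=\sqrt{-g(X,X)}$, $\ell$ for Lorentzian length and $d$ for Lorentzian distance. A Cauchy hypersurface is met exactly once by each inextendible causal curve.

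From the causality theory of continuous metrics \cite{CG,Sam,MinC} we take the limit curve theorem, the upper semicontinuity of $\ell$ under uniform convergence, the closedness of the causal relation, the compactness of $J^+(K)\cap J^-(K')$ for compact $K,K'$, and the existence of maximizing curves. We also fix a smooth Cauchy temporal function $T$, which maps every inextendible causal curve onto $\R$.

\begin{definition}
The metric is {\em admissible} if every point has a chart $(t,x)\in\R\times\R^n$, with $t$ a temporal function, in which the following hold.
\begin{itemize}
\item[(A1)] All first derivatives of $g$ belong to $L^2_tL^\infty_x$.
\item[(A2)] The components of $\Ric$ are Radon measures. For every compact set $\mathcal K$ of timelike vectors over the chart there are $C,r_0>0$ such that
\[
 |\Ric|(c^r)\le Cr^n\qquad(0<r\le r_0)
\]
for every $C^1$ curve $c$ with $\dd c/\dd t\in\mathcal K$. Here $c^r$ is the Euclidean $r$-neighbourhood of $c$.
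\end{itemize}
It is {\em strongly admissible} if moreover $\partial g\in L^2_tC^\alpha_x$ and $\Ric\in L^1_tC^\alpha_x$ in these charts, for some $\alpha\in(0,1/2]$.
\end{definition}

By (A1) the Ricci tensor is a well defined distribution \cite{GT}. No gauge condition is imposed on the charts. Condition (A2) holds if $\Ric\in L^1_tL^\infty_x$, because the time slices of $c^r$ have volume $O(r^n)$. The main examples are the following.
\begin{itemize}
\item Locally Lipschitz metrics with locally bounded Ricci tensor are admissible. This includes impulsive waves and their collisions \cite{KP}.
\item The Ricci tensor may also contain bounded densities on finitely many smooth null or spacelike hypersurfaces, since these are uniformly transverse to the curves in (A2). This includes null shells \cite{BI}.
\item For $n=3$ and $s>2$, the local developments of $H^s\times H^{s-1}$ vacuum data satisfy (A1) in wave coordinates \cite{KR,ST}. The Strichartz estimates of \cite{ST} give $\partial g\in L^2_tC^\alpha_x$ for small $\alpha>0$. These metrics are therefore strongly admissible.
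\end{itemize}

Let $O\subset M$ be open, with $J^+(O)\subset O$. A function $u$ is {\em rushing} if
\begin{equation}\label{eq:rush}
 u(y)\ge u(q)+\ell(c)
\end{equation}
for every future-directed causal curve $c$ from $q$ to $y$. A curve is {\em calibrated} if equality holds on all its subarcs. We call $u:O\to\R$ an {\em eikonal function} if it is locally Lipschitz and rushing, and if every point of $O$ is the future endpoint of a calibrated curve which is past inextendible in $O$. We denote by $\cS$ the set where $u$ is not differentiable.

Calibrated curves are timelike and $C^1$ (Lemma~\ref{lem:first}). Let $U_q$ be the set of final unit tangents of those ending at $q$. Following \cite{MinS}, define the {\em strength} and the {\em calibrated cone} by
\[
 \vartheta(q)=\max_{Y\in\co U_q}\normL Y,\qquad C^u_q=\R_{>0}\co U_q .
\]
The maximum is attained at a single vector $V(q)$, and $\cS=\{\vartheta>1\}$. A {\em $C^u$-causal curve} is a locally absolutely continuous curve $\beta$ in $O$ with $\beta'\in C^u_\beta$ almost everywhere. Such curves are future directed.

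\subsection{Main results}

In the first three theorems $g$ is admissible and $u$ is an eikonal function on $O$.

\begin{theorem}[Invariance with quantitative persistence]\label{thm:inv}
Let $\beta:[0,S]\to O$ be $C^u$-causal and parametrized by proper time. There are $K,C>0$, depending on $\beta$ only through a compact subset of $O$ containing it, such that
\begin{equation}\label{eq:power}
 \frac{\vartheta(\beta(s'))-1}{K}\ge
 \Bigl(\frac{\vartheta(\beta(s))-1}{K}\Bigr)^{1+C(s'-s)^{1/3}}
 \qquad(0\le s\le s'\le S).
\end{equation}
In particular $\beta$ never leaves $\cS$ after meeting it. If $g$ is strongly admissible, there is $E\ge0$ with $\|E\|_{L^2(0,S)}\le C$ such that
\begin{equation}\label{eq:exp}
 \vartheta(\beta(s'))-1\ge\exp\Bigl(-\int_s^{s'}E\Bigr)\bigl(\vartheta(\beta(s))-1\bigr).
\end{equation}
\end{theorem}

\begin{theorem}[Global timelike propagation]\label{thm:global}
Every $p\in\cS$ is the past endpoint of a $C^u$-causal curve which is future inextendible in $M$, locally uniformly timelike, and contained in $\cS$. On each of its compact subarcs $\inf\vartheta>1$. Consequently $\cS$ meets every Cauchy hypersurface $\Sigma$ with $p\in J^-(\Sigma)$.
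\end{theorem}

\begin{theorem}[Uniqueness and the semi-flow]\label{thm:unique}
For every $p\in O$ there is exactly one $C^u$-causal curve $s\mapsto\Psi_s(p)$, $s\ge0$, with $\Psi_0(p)=p$ and $T(\Psi_s(p))=T(p)+s$. Every $C^u$-causal curve from $p$ is a reparametrized initial portion of it. Moreover:
\begin{enumerate}
\item $\Psi_{s+s'}=\Psi_s\circ\Psi_{s'}$ and $\Psi_s(\cS)\subset\cS$.
\item $\Psi$ is locally H\"older continuous on $[0,\infty)\times O$, with a positive exponent on each compact set. It is locally Lipschitz if $g$ is strongly admissible.
\item At every $s$ the trajectory has the right derivative $V/\dd T(V)$, and this derivative is right-continuous.
\end{enumerate}
\end{theorem}

These theorems apply to $\tau$ and $b$ once we know that the two functions keep their first order properties for rough metrics. Recall that $\tau(q)=\sup_pd(p,q)$ is {\em regular} if it is finite and tends to zero along every past-inextendible causal curve.

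\begin{theorem}[The two canonical functions]\label{thm:canonical}
Let $g$ satisfy {\rm(A1)}.
\begin{enumerate}
\item A regular cosmological time is an eikonal function on $M$.
\item Let $\Sigma$ be a compact Cauchy hypersurface, and suppose that every future-inextendible maximizing timelike curve has infinite length. Put $\Sigma_k=\{d(\Sigma,\cdot)=k\}$. Then the Cauchy Busemann function $b=\lim_{k\to\infty}[k-d(\cdot,\Sigma_k)]$ exists in $(-\infty,\infty]$, and $-b$ is an eikonal function on $\{b<\infty\}$ for the reversed time orientation.
\end{enumerate}
Hence, for admissible metrics, Theorems~\ref{thm:inv}--\ref{thm:unique} hold for $\tau$ toward the future and for $b$ toward the past.
\end{theorem}

A smooth metric is strongly admissible, and our proof then gives a bounded $E$. Thus \cite[Theorems~1.1--1.3]{MinS} and their duals for $\tau$ are special cases. Even for smooth metrics there is a gain: in a given chart our constants depend on the Lipschitz constant of $u$ and on the bounds for $g^{\pm1}$, $\partial g$ and $\Ric$, and on no other second derivatives of $g$.

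The condition on the Ricci tensor cannot be relaxed much.

\begin{theorem}[Failure without the tube condition]\label{thm:example}
For every $n\ge1$ there are spacetimes satisfying {\rm(A1)}, with compact Cauchy hypersurfaces and regular cosmological time $\tau$, such that $\cS$ is nonempty but lies in the past of a Cauchy hypersurface, and $C^\tau$-causal curves branch toward the future. The metric can be chosen in either of two ways:
\begin{enumerate}
\item $g\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and {\rm(A2)} holds with $r^n\log^4(1/r)$ in place of $r^n$;
\item $g$ is Lipschitz, and $\Ric$ is bounded apart from thin shells on two timelike hypersurfaces.
\end{enumerate}
\end{theorem}

\subsection{Why the Weyl tensor plays no role}

The second variation of length along a curve with tangent $X$ contains the second derivatives of $G=g(X,X)$, but only inside an integral along the curve. Terms which are derivatives in the direction $X$ can therefore be integrated by parts. Up to such terms and to terms quadratic in $\partial g$, the component $\Ric(X,X)$ equals $-\frac12\Box G$. For timelike $X$, adding a large multiple of $\partial_X^2$ to $\Box$ gives an elliptic operator, and the added term is again a derivative along $X$. In this way $\Ric(X,X)$ controls the integrals of all second derivatives of $G$, with the logarithmic loss usual for elliptic estimates in $L^\infty$. Proposition~\ref{prop:key} makes this precise.

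The resulting lower supports for $u$ are much weaker than in the smooth case. They have the modulus $r^2\log(1/r)$, and their constants are only square integrable in time. We therefore need different proofs of invariance and uniqueness. The Gauss lemma is replaced by an explicit competitor which cuts a corner. The Gronwall argument is replaced by two differential inequalities for the mean strength, one in each endpoint. The convexification used for uniqueness in \cite{MinS} is replaced by a comparison on the level sets of $u$.

\subsection{Relation to other work}

The closest work is \cite{MinS}. The cone structure, the strength, the velocity rigidity of Lemma~\ref{lem:rigid} and the idea of bounding forward averages of $\vartheta-1$ come from there. For Riemannian distance functions, invariance and uniqueness are due to Albano, Cannarsa, Nguyen and Sinestrari \cite{ACNS}. Global results for Tonelli Hamiltonians can be found in \cite{CCF,CCHW}, and for the Lorentzian distance in \cite{Metsch}. Gradient flows of causally convex functions are studied in \cite{Almost}. All these works concern regular coefficients. For Lipschitz spacetimes, the causal character and regularity of maximizers were obtained in \cite{GL,LLS}, and comparison theorems under lower Ricci bounds in \cite{BS}. We know of no earlier propagation theorem for the singularities of $\tau$ or $b$ when the curvature is not locally bounded.

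Klainerman and Rodnianski \cite{KR03} exploited, for null $X$, the fact that the gauge part of $\Ric(X,X)$ is a derivative along $X$. The gain of regularity when a wave is integrated along a slower curve underlies the work of Glassey and Strauss \cite{GS} and of Bouchut, Golse and Pallard \cite{BGP} on the Vlasov--Maxwell system. A related elliptic operator appears in \cite{BGMOS}. Parametrizing gradient curves by the levels of the function goes back to Sharafutdinov \cite{Sha}. The examples of Theorem~\ref{thm:example} are built on branching geodesics of the type found by Hartman and Wintner \cite{HW}.

\subsection{Organization}

Section~\ref{sec:cone} develops the first order theory, using only (A1). Section~\ref{sec:support} derives the support estimates from the Ricci bound. Theorems~\ref{thm:inv} and~\ref{thm:global} are proved in Section~\ref{sec:inv}, Theorem~\ref{thm:unique} in Section~\ref{sec:unique}, and Theorem~\ref{thm:canonical} in Section~\ref{sec:canonical}. Section~\ref{sec:concl} lists open questions, and Appendix~\ref{app:example} proves Theorem~\ref{thm:example}.

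\section{The calibrated cone structure}\label{sec:cone}

\subsection{Localization}\label{sec:local}

Fix $q_0\in O$ and a chart as in (A1) centred at $q_0$. After a linear change which preserves the time slices, $g_{q_0}$ is the Minkowski metric $\eta$. We write $t_z$ for the time coordinate of $z$, and identify $\xi\in\R^n$ with $(0,\xi)$. Unless otherwise stated, curves in the chart are parametrized by $t$, with $\dot c=(1,v_c)$. Put
\[
 X=(1,v),\qquad G_v(z)=g_z(X,X),\qquad L(z,v)=\sqrt{-G_v(z)}.
\]
If $Y=X/L(z,v)$, then $L(z,v)=-g_z(Y,X)$ and $L_v(z,v)\cdot\xi=-g_z(Y,\xi)$.

\begin{lemma}\label{lem:kappa}
There is $\kappa\in(0,1/4)$ such that calibrated curves near $q_0$ satisfy $|v_\gamma|\le1-3\kappa$ almost everywhere.
\end{lemma}

\begin{proof}
Let $K$ be a Lipschitz constant of $u$. For almost every $t$, the vector $X=\dot\gamma(t)$ exists and $(u\circ\gamma)'(t)=\normL X$. Given $\lambda>0$, the segment $h\mapsto\gamma(t)+h(X+\lambda\partial_t)$ is initially timelike and lies at distance $\lambda h+o(h)$ from $\gamma(t+h)$. So \eqref{eq:rush} gives $\normL{X+\lambda\partial_t}\le\normL X+K\lambda$. Squaring and letting $\lambda\to0$, we get $-g(X,\partial_t)\le K\normL X$. Near $q_0$ the left side is at least $1/2$, and $\normL X^2$ is as close as we wish to $1-|v_\gamma|^2$.
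\end{proof}

Choose balls $W_1\Subset W_2\Subset W_3\Subset O$ centred at $q_0$, of radius less than $1/4$, with $|g-\eta|\le\kappa/100$ on $W_3$. Replace $g$ by $\eta+\chi(g-\eta)$, where $0\le\chi\le1$ is smooth, supported in $W_3$ and equal to one on $W_2$. From now on $g$ denotes this metric on $\R^{n+1}$. For $|v|\le1-\kappa$ we have $L^2\ge\kappa/2$, and $L$ is uniformly concave in $v$.

Finally choose $\sigma>0$ and a ball $W$ centred at $q_0$, of diameter at most $\kappa\sigma/10$, whose $5\sigma$-neighbourhood lies in $W_1$. Let $W'$ be the $\sigma$-neighbourhood of $W$. The letter $C$ denotes constants depending only on these data.

Let $a(t)$ be the sum of $\mathbf 1_{[-1,1]}(t)$ and $\|\partial g(t,\cdot)\|_{L^\infty}$. In the strongly admissible case we use the $C^\alpha$ norm instead. Let $\cM$ be the uncentred maximal operator on $\R$, and $N_0$ its norm on $L^2$. Following the Rubio de Francia construction, put
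\[
 A=\sum_{j\ge0}(2N_0)^{-j}\cM^{j+1}a .
\]
Then $A\in L^2(\R)$, and $\cM a\le A$, $\cM A\le2N_0A$ everywhere. In particular $A\ge1$ on $[-1,1]$, and for every compact interval $I$
\begin{equation}\label{eq:weight}
 \int_IA\le C|I|^{1/2},\qquad \int_IA\le C|I|A(t)\quad(t\in I).
\end{equation}
If $a$ is bounded, so is $A$. In general $A$ may be infinite on a null set.

For $t_z\ne t_y$, the difference $|g_z-g_y|$ is at most $C|z-y|$ times the mean of $a$ between $t_z$ and $t_y$. This holds for mollifications and passes to the limit. Hence
\begin{equation}\label{eq:glip}
 |g_z-g_y|\le CA(t_z)|z-y|,\qquad |g_z-g_y|\le C|z-y|^{1/2}.
\end{equation}
The first bound extends to $t_z=t_y$ by continuity. For the second, pass through a third point whose time differs from both $t_z$ and $t_y$ by about $|z-y|$. Likewise, $g$ is absolutely continuous along causal curves, with derivative at most $CA$.

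\subsection{Strength and velocity rigidity}

\begin{lemma}\label{lem:first}
\begin{enumerate}
\item For a calibrated curve $\gamma$ in $W_1$, the velocity $v_\gamma$ is absolutely continuous and $|\dot v_\gamma|\le CA$.
\item The sets $U_q$ are nonempty, and their union over a compact subset of $O$ is compact.
\item Uniformly in $q\in W'$ and $Y\in\co U_q$,
\begin{equation}\label{eq:sub}
 u(y)\ge u(q)-g_q(Y,y-q)-o(|y-q|).
\end{equation}
\item The function $\vartheta$ is upper semicontinuous, $\vartheta\ge1$, and $\cS=\{\vartheta>1\}$. The maximizer $V(q)$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:rush}, $\gamma$ is maximizing. Put $p=L_v(\gamma,v_\gamma)$, and let $\zeta$ be a Lipschitz spatial variation vanishing at the endpoints. For small $s$ of either sign, Lemma~\ref{lem:kappa} and \eqref{eq:glip} give
\[
 0\ge\ell(\gamma+s\zeta)-\ell(\gamma)\ge s\int p\cdot\dot\zeta-C|s|\int A|\zeta|-O(s^2).
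\]
Thus $p$ is absolutely continuous with $|\dot p|\le CA$. By uniform concavity, $v_\gamma$ is a Lipschitz function of $(g_\gamma,p)$.

(2) A calibrated curve can be prolonged to the past by concatenation. So every $Y\in U_q$, $q\in W'$, comes from a calibrated curve defined on $[t_q-\sigma,t_q]$. By (1) and \eqref{eq:weight} these curves are bounded in $C^{1,1/2}$, and their $C^1$ limits are calibrated.

(3) It suffices to treat $Y\in U_q$. Let $\gamma$ be a corresponding curve, $X=\dot\gamma(t_q)$ and $r=|y-q|$. For a large fixed $R$, the point $z=\gamma(t_q-Rr)$ satisfies $z=q-RrX+o(r)$ and $u(z)=u(q)-Rr\normL X+o(r)$. The segment from $z$ to $y$ is timelike, of length
\[
 Rr\normL X-g_q(Y,y-q)+O(r/R)+o(r).
\]
Apply \eqref{eq:rush}, let $r\to0$, and then let $R\to\infty$.

(4) Use \eqref{eq:sub} also with $q$ and $y$ exchanged. Together with (2), this gives
\[
 u(y)=u(q)+\max_{Y\in U_q}\bigl[-g_q(Y,y-q)\bigr]+o(|y-q|).
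\]
So $u$ is differentiable at $q$ exactly when $U_q$ is a single vector. By the reverse triangle inequality and its equality case, $\vartheta\ge1$, with equality exactly in that situation, and the maximizer is unique. By (2) and Carath\'eodory's theorem, the union of the sets $\co U_q$ over a compact set is compact. This gives upper semicontinuity.
\end{proof}

It follows that $C^u$ is a closed cone structure in the sense of \cite{MinC}. By convexity, its causal curves in $W$ satisfy $|v_\beta|\le1-3\kappa$. Along them, $t$, $T$, $u$ and proper time are uniformly bi-Lipschitz functions of one another. The next lemma is \cite[Lemma~2.5]{MinS}, whose proof needs only \eqref{eq:sub}.

\begin{lemma}[Velocity rigidity]\label{lem:rigid}
A $C^u$-causal curve parametrized by proper time satisfies $\beta'=V(\beta)/\vartheta(\beta)$ and $(u\circ\beta)'=\vartheta(\beta)$ almost everywhere.
\end{lemma}

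\begin{proof}
At a differentiability point of $\beta$ and $u\circ\beta$, the two one-sided difference quotients in \eqref{eq:sub} show that $(u\circ\beta)'=-g(Y,\beta')$ for all $Y\in\co U_\beta$. Let $Z\in\co U_\beta$ be parallel to $\beta'$. Then $\normL Z^2=-g(Y,Z)\ge\normL Y\normL Z$ for all these $Y$. Hence $Z=V(\beta)$, and both formulas follow.
\end{proof}

\section{Support estimates from the Ricci tensor}\label{sec:support}

To treat both classes of metrics together, put, for $0<r\le1$,
\[
 \Lambda(r)=\log(e/r)\quad\text{(admissible case)},\qquad
 \Lambda(r)=1\quad\text{(strongly admissible case)}.
\]

\subsection{Second derivatives of the metric along timelike curves}

For a kernel $f$ on $\R^{n+1}$ write $f_i(z)=2^{i(n+1)}f(2^iz)$. Let $\varphi$ be a real Schwartz function whose Fourier transform has compact support and equals one near the origin. For $\eps\in(0,1)$, let $j$ be the least integer with $2^{-j}\le\eps^{10}$, and put $g^\eps=\varphi_j*g$. We write $G^\eps_v$, $L^\eps$ and $\ell^\eps$ for the associated objects.

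Suppose $|f(z)|\le C(1+|z|)^{-n-3}$. The integral of $|f_i|$ over the slice at time $t$ is then at most $C2^i(1+2^i|t|)^{-3}$. Therefore
\begin{equation}\label{eq:kernel}
 \int|f_i(z-y)|\,a(t_y)\,\dd y\le CA(t_z),\qquad
 \iint|f_i(c(t)-y)|\,|\omega(t_y)|\,\dd y\,\dd t\le C\|\omega\|_{L^1(\R)}
\end{equation}
for every curve $c$. By \eqref{eq:glip} and \eqref{eq:kernel},
\begin{equation}\label{eq:moll}
 |g^\eps-g|\le C\eps^5,\qquad |\partial g^\eps(z)|\le CA(t_z).
\end{equation}
We use $g^\eps$ only for $\eps\le\eps_0$, where $\eps_0$ is small enough that $|g^\eps-\eta|\le\kappa/50$. Then $(\R^{n+1},g^\eps)$ is smooth and globally hyperbolic.

By Lemma~\ref{lem:first}(1), \eqref{eq:moll} and the geodesic equation, there is $C_0$ such that $|\dot v_c|\le C_0A$ both for calibrated curves in $W_1$ and for causal $g^\eps$-geodesics. We call a curve $c:[t_0,t_1]\to W_1$ {\em tame} if $v_c$ is absolutely continuous and
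\[
 |v_c|\le1-\kappa,\qquad|\dot v_c|\le(C_0+2)A .
\]
For a function $w\in H^1(t_0,t_1)$ put
\[
 \mathcal N(w)=A(t_0)|w(t_0)|+A(t_1)|w(t_1)|+\int_{t_0}^{t_1}A|\dot w|+\sup|w|,
\]
with the convention $\infty\cdot0=0$.

\begin{proposition}\label{prop:key}
For every tame curve $c$, all spatial indices $l,m$ and all $\eps\le\eps_0$,
\[
 \Bigl|\int_{t_0}^{t_1}(\partial_l\partial_mg^\eps)_{c(t)}(\dot c,\dot c)\,w\,\dd t\Bigr|\le C\Lambda(\eps)\,\mathcal N(w).
\]
\end{proposition}

\begin{proof}
Put $\psi=\varphi_1-\varphi_0$, so that $g^\eps=\varphi*g+\sum_{0\le i<j}\psi_i*g$. The term $\varphi*g$ has bounded second derivatives, and $j\le C\log(e/\eps)$. It is therefore enough to bound the contribution of $\psi_i*g$ by $C\mathcal N(w)$, and by $C2^{-\alpha i}\mathcal N(w)$ in the strongly admissible case.

{\em An elliptic equation.} Fix $v$ with $|v|\le1-\kappa$, and regard $X=(1,v)$ as a constant vector field. Up to terms quadratic in $\partial g$,
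\[
 \Ric(X,X)=\partial_\mu\Bigl(g^{\mu\nu}\partial_X(g_{\nu\rho}X^\rho)-\tfrac12g^{\mu\nu}\partial_\nu G_v\Bigr)-\partial_X(\Gamma^\mu_{\mu\rho}X^\rho).
\]
For $f,\tilde f\in H^1_{\rm loc}$ we have
$\partial_\mu(f\partial_X\tilde f)-\partial_X(f\partial_\mu\tilde f)=\partial_\mu f\,\partial_X\tilde f-\partial_Xf\,\partial_\mu\tilde f$.
Applying this to the first term, and setting $H_v^{\mu\nu}=g^{\mu\nu}+\frac4\kappa X^\mu X^\nu$, we obtain the distributional identity
\begin{equation}\label{eq:elliptic}
 \partial_\mu(H_v^{\mu\nu}\partial_\nu G_v)=-2\Ric(X,X)+\partial_XF_v+Q_v .
\end{equation}
Here
\[
 F_v=2g^{\mu\nu}\partial_\mu g_{\nu\rho}X^\rho-2\Gamma^\mu_{\mu\rho}X^\rho+\tfrac4\kappa\partial_XG_v
\]
is linear and $Q_v$ is quadratic in $\partial g$, with coefficients smooth in $(g,v)$. Thus $|F_v|+|\partial_vF_v|\le Ca$ and $|Q_v|\le Ca^2$.

In a $g$-orthonormal frame whose first vector is parallel to $X$, the matrix $H_v$ is $\operatorname{diag}(4L^2/\kappa-1,1,\dots,1)$. Since $L^2\ge\kappa/2$, the values of $H_v$ lie in a compact set of positive definite matrices.

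{\em Freezing the coefficients.} For $H$ near that compact set, define $K^H$ by
\[
 \widehat{K^H}(\xi)=\frac{\xi_l\xi_m}{H^{\mu\nu}\xi_\mu\xi_\nu}\,\widehat\psi(\xi).
\]
As $\widehat\psi$ is supported in an annulus, $K^H$ and $\partial_HK^H$ are bounded in the Schwartz space. Also $\partial_l\partial_m\psi_i=H^{\mu\nu}\partial_\mu\partial_\nu(K^H_i)$. Given $z$, take $H=H_v(z)$. Then \eqref{eq:elliptic} gives
\begin{align}
 \partial_l\partial_m(\psi_i*G_v)(z)
 ={}&-2\bigl(K_i^H*\Ric(X,X)\bigr)(z)+(K_i^H*\partial_XF_v)(z)+(K_i^H*Q_v)(z)\notag\\
 &+\int\partial_\mu(K_i^H)(z-y)\,\bigl(g^{\mu\nu}_z-g^{\mu\nu}_y\bigr)\,\partial_\nu G_v(y)\,\dd y .\label{eq:four}
\end{align}
We evaluate at $z=c(t)$, $v=v_c(t)$, multiply by $w$, and integrate the four terms in $t$.

{\em The Ricci term.} Let $\chi_1$ be a cutoff supported in $W_2$ and equal to one near $\overline{W_1}$. The distribution $\Ric$ is a sum of integrable functions and their first derivatives. Since the kernel decays rapidly, $(1-\chi_1)\Ric$ contributes $O(2^{-i})$ on $W_1$.

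By (A2), the finite measure $\mathsf m=\chi_1|\Ric|$ satisfies $\mathsf m(c^r)\le Cr^n$ for all $r>0$. A given point lies in the ball $B(c(t),r)$ for a set of times of measure at most $2r$, so
\[
 \int\mathsf m\bigl(B(c(t),r)\bigr)\dd t\le Cr^{n+1}.
\]
Moreover $|K_i^H|\le C\sum_{k\ge0}2^{i(n+1)-k(n+3)}\mathbf 1_{B(0,2^{k-i})}$. Summing over $k$, the first term contributes at most $C\sup|w|$.

{\em The derivative term.} The function $\Phi(z,v,H)=(K_i^H*F_v)(z)$ is smooth. By \eqref{eq:kernel},
\begin{equation}\label{eq:Phi}
 |\Phi|+|\partial_v\Phi|+|\partial_H\Phi|\le CA(t_z).
\end{equation}
Along the curve, $\dot z=X$ and $|\dot v|+|\dot H|\le CA$. So the second term of \eqref{eq:four} equals $\frac{\dd}{\dd t}\Phi+O(A^2)$. Integration by parts bounds its contribution by $C\mathcal N(w)$.

{\em The remaining terms.} The third term contributes at most $C\|a\|_{L^2}^2\sup|w|$, by \eqref{eq:kernel}. By \eqref{eq:glip} and \eqref{eq:kernel}, the fourth is pointwise at most
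\[
 CA(t)\int|z-y|\,|\partial(K_i^H)(z-y)|\,a(t_y)\,\dd y\le CA(t)^2,
\]
which is integrable. This settles the admissible case.

{\em The H\"older gain.} The kernels $K^H$, $\partial_HK^H$ and $\partial_\mu K^H$ are second spatial derivatives of Schwartz functions. On each time slice they therefore annihilate the affine functions of $x$. Let $y'$ be the point with the time of $y$ and the spatial position of $z$.

In the convolutions with $\chi_1\Ric$, $F_v$, $\partial_vF_v$ and $Q_v$ we may subtract the value at $y'$. On a slice, the $C^\alpha$ norms of the last three are at most $Ca$, $Ca$ and $Ca^2$, and that of the first is integrable in time. The extra factor $|y-z|^\alpha$ gives, through \eqref{eq:kernel}, a gain $2^{-\alpha i}$ in the first and third terms and in \eqref{eq:Phi}.

In the fourth term, replace $\partial G_v(y)$ by $\partial G_v(y')$, and $g^{\mu\nu}_y$ by its first order spatial Taylor polynomial at $y'$. The resulting factor is affine on each slice, so its integral vanishes. The error in the replacement is at most $C(A(t_z)+a(t_y))\,a(t_y)|y-z|^{1+\alpha}$. By \eqref{eq:kernel} it contributes at most $C2^{-\alpha i}\sup|w|$.
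\end{proof}

\begin{corollary}[Second variation]\label{cor:second}
For a tame curve $c$ and a Lipschitz spatial variation $\zeta$,
\begin{multline*}
 \Bigl|D^2\ell^\eps(c)[\zeta,\zeta]-\int L^\eps_{vv}(c,v_c)[\dot\zeta,\dot\zeta]\,\dd t\Bigr|\\
 \le C\Lambda(\eps)\Bigl(A(t_0)|\zeta(t_0)|^2+A(t_1)|\zeta(t_1)|^2+\int A|\zeta||\dot\zeta|+\sup|\zeta|^2\Bigr).
\end{multline*}
\end{corollary}

\begin{proof}
By \eqref{eq:moll}, $L^\eps_{xv}=O(A)$ and $\partial_l\partial_mL^\eps=-\partial_l\partial_mG_v^\eps/(2L^\eps)+O(A^2)$. Apply Proposition~\ref{prop:key} with $w=\zeta^l\zeta^m/(2L^\eps)$, which satisfies $|\dot w|\le C|\zeta||\dot\zeta|+CA|\zeta|^2$.
\end{proof}

\subsection{Lower supports}

The Christoffel symbols of $g$ need not be defined along a calibrated curve. In place of the geodesic equation, we show that the curve is almost critical for $\ell^\eps$.

\begin{lemma}[Support on a time slice]\label{lem:slice}
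Let $q\in W'$, $Y\in U_q$, and $\xi\in\R^n$ with $|\xi|\le\kappa\sigma$. For every $\eps\in(0,1]$,
\begin{equation}\label{eq:slice}
 u(q+\xi)\ge u(q)-g_q(Y,\xi)-C\Lambda(\eps)A(t_q)|\xi|^2-C\eps .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider small $\eps$, since larger values follow on increasing $C$. Let $\gamma$ be calibrated on $[t_0,t_1]=[t_q-\sigma,t_q]$, with final unit tangent $Y$. For a unit vector $\mathbf e\in\R^n$ and $\rho=\eps^2$, put
\[
 \zeta_0(t)=\frac{t-t_0}\sigma\,\mathbf e,\qquad
 \zeta_1(t)=\Bigl(1-\frac{t_1-t}\rho\Bigr)_+^2\mathbf e,\qquad\zeta=\zeta_0-\zeta_1 .
\]
For $|s|\le\rho^2$ the curves $\gamma+s\zeta$ are tame and have the endpoints of $\gamma$. Corollary~\ref{cor:second} bounds their second variation in the direction $\zeta$ by $C\Lambda(\eps)/\rho$. Since $\gamma$ maximizes $\ell$, we have $\ell^\eps(\gamma\pm\rho^2\zeta)\le\ell^\eps(\gamma)+C\eps^5$. Taylor's formula gives
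\[
 |D\ell^\eps(\gamma)\zeta|\le C\eps^5\rho^{-2}+C\Lambda(\eps)\rho\le C\eps .
\]
On the support of $\zeta_1$, \eqref{eq:weight} and \eqref{eq:moll} give $\int|L^\eps_x|\le C\eps$ and $L^\eps_v\cdot\mathbf e=-g_q(Y,\mathbf e)+O(\eps)$. Hence $D\ell^\eps(\gamma)\zeta_1=-g_q(Y,\mathbf e)+O(\eps)$, and the same holds for $D\ell^\eps(\gamma)\zeta_0$.

Now let $\xi=|\xi|\mathbf e$. The curves $\gamma+s\zeta_0$, $0\le s\le|\xi|$, are tame, and their second variation in the direction $\zeta_0$ is at most $C\Lambda(\eps)A(t_q)$ in absolute value. By \eqref{eq:rush} and calibration,
\[
 u(q+\xi)-u(q)\ge\ell^\eps(\gamma+|\xi|\zeta_0)-\ell^\eps(\gamma)-C\eps^5 .
\]
A second use of Taylor's formula proves \eqref{eq:slice}.
\end{proof}

\begin{proposition}[Support in spacetime]\label{prop:support}
For distinct $q,y\in W$, $r=|y-q|$ and $Y\in\co U_q$,
\begin{equation}\label{eq:support}
 u(y)\ge u(q)-g_q(Y,y-q)-C\bigl(A(t_q)+A(t_y)\bigr)r^2\Lambda(r).
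\end{equation}
\end{proposition}

\begin{proof}
We may assume $Y\in U_q$. Let $\gamma$ be a corresponding calibrated curve and $X=\dot\gamma(t_q)$. We use \eqref{eq:slice} with $\eps=r^2$.

Suppose $t_y\ge t_q$, and put $y'=y-(t_y-t_q)X$. By \eqref{eq:glip}, the segment from $y'$ to $y$ has length at least $-g_q(Y,y-y')-CA(t_q)r^2$. Combine \eqref{eq:rush} on this segment with \eqref{eq:slice} for $\xi=y'-q$.

Suppose $t_y<t_q$, and put $q'=\gamma(t_y)\in W'$. By \eqref{eq:weight}, the metric and the unit tangent of $\gamma$ vary by at most $CA(t_q)r$ between $q'$ and $q$. So $u(q')=u(q)-g_q(Y,q'-q)+O(A(t_q)r^2)$. Now apply \eqref{eq:slice} at $q'$, with the unit tangent of $\gamma$ there and $\xi=y-q'$.
\end{proof}

\section{Future invariance and global propagation}\label{sec:inv}

\subsection{Cutting a corner}

A calibrated curve arriving at $q$, followed by a curve leaving $q$, has in general a corner. Cutting it gains length. We compute the gain with an error proportional to the gain itself, apart from an additive term which can be made small at a logarithmic cost.

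\begin{proposition}\label{prop:corner}
Let $\beta$ be a $C^u$-causal curve in $W$ from $q$ to $y$, of length $l$, and suppose $A(t_q)<\infty$. For every $\eps\in(0,1]$,
\begin{equation}\label{eq:corner}
 u(y)-u(q)-l\ge l\bigl(\vartheta(q)-1\bigr)\bigl(1-Cl\,A(t_q)\Lambda(\eps)\bigr)-C\eps .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\eps\le\eps_0$. Put $h=t_y-t_q$, which is comparable to $l$, and $\delta=hA(t_q)\Lambda(\eps)$. The left side of \eqref{eq:corner} is nonnegative. So, on increasing $C$, we may assume that $\delta$ is smaller than any fixed constant.

Let $c$ be a maximizing $g^\eps$-geodesic from $q$ to $y$, and $v_1=v_c(t_q)$. Then
\begin{equation}\label{eq:longer}
 \ell^\eps(c)\ge\ell^\eps(\beta)\ge l-C\eps .
\end{equation}
By \eqref{eq:weight}, the oscillation of $v_c$ is at most $C\delta\le\kappa/2$. Its mean is that of $v_\beta$. Hence $|v_c|\le1-5\kappa/2$.

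Let $Y\in U_q$ be parallel to $(1,v_0)$, and put
\[
 \nu=v_1-v_0,\qquad\zeta(t)=(t_y-t)\nu .
\]
For $0\le s\le1$ the curve $c+s\zeta$ has velocity $v_c-s\nu$, which lies within $\kappa/2$ of the segment $[v_0,v_1]$. Its acceleration is that of $c$. It is therefore tame. The curve $c+\zeta$ joins $q+h\nu$ to $y$.

Since $c$ is a geodesic, $D\ell^\eps(c)\zeta=-hL_v(q,v_1)\cdot\nu+O(\eps)$. Along $c+s\zeta$, the matrix $L^\eps_{vv}$ differs from $L_{vv}(q,v_1-s\nu)$ by $O(\delta+\eps)$. Corollary~\ref{cor:second} and \eqref{eq:weight} then give
\[
 D^2\ell^\eps(c+s\zeta)[\zeta,\zeta]=hL_{vv}(q,v_1-s\nu)[\nu,\nu]+O(\delta h|\nu|^2+\eps).
\]
Compare the Taylor formulas, with integral remainder, of $s\mapsto\ell^\eps(c+s\zeta)$ and $s\mapsto hL(q,v_1-s\nu)$. We find
\[
 \ell^\eps(c+\zeta)=\ell^\eps(c)+h\bigl[L(q,v_0)-L(q,v_1)\bigr]+O(\delta h|\nu|^2+\eps).
\]
Now use \eqref{eq:rush} along $c+\zeta$, then \eqref{eq:slice} with $\xi=h\nu$, and \eqref{eq:longer}:
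\[
 u(y)-u(q)-l\ge h\mathcal W-C\delta h|\nu|^2-C\eps,\qquad
 \mathcal W=L(q,v_0)+L_v(q,v_0)\cdot\nu-L(q,v_1).
\]
By uniform concavity, $|\nu|^2\le C\mathcal W$. Also $\mathcal W=L(q,v_1)(-g_q(Y,Z)-1)$, where $Z$ is the unit vector parallel to $(1,v_1)$. Thus
\[
 u(y)-u(q)-l\ge(1-C\delta)\,hL(q,v_1)\bigl(-g_q(Y,Z)-1\bigr)-C\eps .
\]
The right side is affine in $Y$, and $v_1$ does not depend on $Y$. So the inequality holds for $Y=V(q)$, and $-g_q(V(q),Z)\ge\vartheta(q)$ by the reverse Cauchy--Schwarz inequality. Finally, $hL(q,v_1)\ge\ell^\eps(c)-C\delta h-C\eps\ge(1-C\delta)l-C\eps$.
\end{proof}

\subsection{A Gronwall lemma for two-endpoint averages}

Proposition~\ref{prop:corner} gives no information at the times where $A=\infty$, and its error need not be $O(l^2)$ at the other times. The next lemma nevertheless yields a conclusion at every time. Write $\lambda(r)=\log(e/r)$.

\begin{lemma}\label{lem:gronwall}
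Let $S\le1$, let $f:[0,S]\to[0,1]$ be upper semicontinuous, and let $B\in L^2(0,S)$ with $B\ge1$. Assume that
\begin{itemize}
\item[\rm(i)] $\liminf_{h\downarrow0}\frac1h\int_s^{s+h}f\ge f(s)$ for every $s<S$;
\item[\rm(ii)] for almost every $s$, all $h\in(0,S-s]$ and all $\eps\in(0,1]$,
\[
 \int_s^{s+h}f\ge hf(s)\bigl(1-hB(s)\Lambda(\eps)\bigr)-\eps .
\]
\end{itemize}
If $f(s)>0$ and $s<s'\le S$, then $f(s')>0$ and
\begin{align*}
 \lambda(f(s'))&\le\bigl(1+C(s'-s)^{1/3}\bigr)\lambda(f(s))&&\text{if }\Lambda=\lambda,\\
 \lambda(f(s'))&\le\lambda(f(s))+9\int_s^{s'}(B+\cM B)&&\text{if }\Lambda=1 .
\end{align*}
Here $B$ is extended by zero, and $C$ depends only on $\|B\|_{L^2}$.
\end{lemma}

\begin{proof}
For $s<s'$ write $h=s'-s$ and $m=m(s,s')=\frac1h\int_s^{s'}f$. Where $m>0$, put $y=\lambda(m)\ge1$. The function $m$ is locally Lipschitz, with $\partial_sm=(m-f(s))/h$ and $\partial_{s'}m=(f(s')-m)/h$ almost everywhere.

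{\em Moving the left endpoint.} Put $k=hB(s)\Lambda(\eps)$, and apply (ii) with the shorter step $h/(1+2k)$. Since $f\ge0$ and $(1+2k)^2\le(1+k)(1+4k)$, we obtain
\[
 f(s)\le\Bigl(\frac1h+4B(s)\Lambda(\eps)\Bigr)(hm+\eps).
\]
Where $m>0$ choose $\eps=h^2m$. Then, for fixed $s'$ and almost every $s$,
\begin{equation}\label{eq:left}
 \partial_sy=\frac{f(s)}{hm}-\frac1h\le9B(s)\Lambda(h^2m).
\end{equation}
If $\Lambda=\lambda$, the right side is at most $18B(s)\lambda(h)y$. By the Cauchy--Schwarz inequality, $\int_s^{s'}B(r)\lambda(s'-r)\,\dd r\le Ch^{1/3}$.

In both cases, therefore, \eqref{eq:left} keeps $y$ bounded, and $m$ positive, as the left endpoint increases to $s'$. Upper semicontinuity gives $\limsup_{r\uparrow s'}m(r,s')\le f(s')$. So whenever $m(s,s')>0$ we have $f(s')>0$ and
\begin{equation}\label{eq:end}
 \lambda(f(s'))-y(s,s')\le
 \begin{cases}Ch^{1/3}\,y(s,s')&\text{if }\Lambda=\lambda,\\[2pt]
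 9\int_s^{s'}B&\text{if }\Lambda=1 .\end{cases}
\end{equation}

{\em Moving the right endpoint.} Fix $s$ with $f(s)>0$. By (i), $m(s,s')>0$ for all $s'>s$, and $\limsup_{s'\downarrow s}y\le\lambda(f(s))$. For almost every $s'$,
\[
 \partial_{s'}y=\frac1h\Bigl(1-\frac{f(s')}m\Bigr)\le\frac1h\log\frac m{f(s')}=\frac{\lambda(f(s'))-y}h .
\]
By \eqref{eq:end} this is at most $Ch^{-2/3}y$ in the first case, and at most $9\cM B(s')$ in the second. Integrate from $s$ to $s'$ and apply \eqref{eq:end} once more.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}

Let $K_0\ge1$ bound $\vartheta-1$ on the given compact set, and put $f=(\vartheta\circ\beta-1)/K_0$. Suppose first that $\beta$ lies in one neighbourhood $W$, so that $S\le1$. By Lemma~\ref{lem:rigid},
\begin{equation}\label{eq:defect}
 u(\beta(s+h))-u(\beta(s))-h=K_0\int_s^{s+h}f .
\end{equation}
Let $q=\beta(s)$. By \eqref{eq:sub}, the continuity of $g$ and the reverse Cauchy--Schwarz inequality,
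\[
 u(\beta(s+h))-u(q)\ge-\int_s^{s+h}g_q(V(q),\beta')-o(h)\ge h\vartheta(q)-o(h).
\]
With \eqref{eq:defect}, this is hypothesis (i) of Lemma~\ref{lem:gronwall}. Hypothesis (ii) follows from \eqref{eq:defect} and \eqref{eq:corner}, applied with $\eps/C$ in place of $\eps$. It holds with $B(s)=CA(t_{\beta(s)})$, whose $L^2$ norm is bounded independently of $\beta$.

The lemma gives \eqref{eq:power} with $K=eK_0$, and \eqref{eq:exp} with $E=9(B+\cM B)$. Both inequalities are trivial when $f(s)=0$. A general curve splits into a bounded number of arcs, each in one of finitely many neighbourhoods $W$. Composing the estimates only changes $C$.\qed

\subsection{Proof of Theorem~\ref{thm:global}}\label{sec:exist}

Let $p\in O$. Since $C^u$ is a closed cone structure, $p$ is the initial point of a $C^u$-causal curve which is future inextendible in $O$ \cite[Theorem~2.1]{MinC}. A future endpoint in $M$ would lie in $J^+(p)\subset O$, so there is none. In particular $T\to\infty$ along the curve. It is locally uniformly timelike by Lemma~\ref{lem:first}(2). If $p\in\cS$, then \eqref{eq:power} bounds $\vartheta-1$ away from zero on compact subarcs.\qed

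\section{Future uniqueness and the semi-flow}\label{sec:unique}

\subsection{Comparison on level sets}

After shrinking $W$, there is $c_1>0$ such that
\begin{equation}\label{eq:spacelike}
 g_q(y-q,y-q)\ge c_1|y-q|^2\qquad\bigl(q,y\in W,\ u(q)=u(y)\bigr).
\end{equation}
To see this, we may assume $t_y\ge t_q$, because $g_y-g_q$ is as small as we wish. By compactness there is $c_2>0$ with the following property: every Euclidean unit vector $Z$ with $\dd t(Z)\ge0$ and $g_q(Z,Z)\le c_2$ satisfies $-g_q(Y,Z)\ge c_2$ for all $Y\in U_q$. If $(y-q)/|y-q|$ were such a vector, \eqref{eq:sub} would give $u(y)>u(q)$ for small $W$. This proves \eqref{eq:spacelike}.

\begin{lemma}\label{lem:compare}
Let $\beta_1,\beta_2:[s_0,s_1]\to W$ be $C^u$-causal curves with $u(\beta_i(s))=s$. Then
\[
 |\beta_2(s)-\beta_1(s)|\le C|\beta_2(s_0)-\beta_1(s_0)|^{\theta},
\]
where $\theta=\exp(-C\sqrt{s-s_0})$ in the admissible case and $\theta=1$ in the strongly admissible case.
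\end{lemma}

\begin{proof}
Put $w=\beta_2-\beta_1$, $D=g_{\beta_1}(w,w)$ and $\omega=A(t_{\beta_1})+A(t_{\beta_2})$. By \eqref{eq:spacelike}, $D\le1$ is comparable to $|w|^2$. By \eqref{eq:weight}, $\int_{s_0}^s\omega\le C\sqrt{s-s_0}$.

In this parameter Lemma~\ref{lem:rigid} reads $\beta_i'=V(\beta_i)/\vartheta(\beta_i)^2$. Apply \eqref{eq:support} at both points with $Y=V$. Since $u(\beta_1)=u(\beta_2)$ and $\vartheta\ge1$, we get
\[
 -g_{\beta_1}(\beta_1',w)\le C\omega|w|^2\Lambda(|w|),\qquad
 g_{\beta_2}(\beta_2',w)\le C\omega|w|^2\Lambda(|w|)
\]
almost everywhere on $\{D>0\}$. With \eqref{eq:glip} and the bound on the derivative of $g$ along $\beta_1$, it follows that
\[
 D'\le2g_{\beta_2}(\beta_2',w)-2g_{\beta_1}(\beta_1',w)+C\omega|w|^2\le C\omega D\Lambda(D).
\]
If $\Lambda=1$, use Gronwall's inequality. If $\Lambda=\lambda$, then $(\lambda(D))'\ge-C\omega\lambda(D)$ on each interval where $D>0$. This gives $D(s)\le eD(s_0)^\theta$, and it also shows that $D$ cannot leave the value zero.
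\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

{\em Existence and uniqueness.} Existence for all $s\ge0$ was shown in Section~\ref{sec:exist}. Parametrize two curves from $p$ by $u$. By Lemma~\ref{lem:compare}, if they agree up to some level they agree slightly beyond it. So they agree on their common domain. The semigroup law follows, and $\Psi_s(\cS)\subset\cS$ by Theorem~\ref{thm:inv}.

{\em Regularity.} Let $p,p'$ lie in a small ball $W_0\Subset W$, with $u(p)\le u(p')$, and let $s$ range in a short fixed interval. The trajectory of $p$ reaches the level $u(p')$ at distance $O(|p-p'|)$ from $p'$. By Lemma~\ref{lem:compare}, it crosses the level of $\Psi_s(p')$ at a point $y$ with $|y-\Psi_s(p')|\le C|p-p'|^\theta$, for a fixed $\theta>0$.

Then $|T(y)-T(\Psi_s(p))|\le C|p-p'|^\theta$. As $y$ and $\Psi_s(p)$ lie on one trajectory, their distance obeys the same bound. Thus
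\[
 |\Psi_s(p)-\Psi_s(p')|\le C|p-p'|^\theta,
\]
with $\theta=1$ in the strongly admissible case. A compact arc of a trajectory is covered by finitely many balls $W_0$. Near its initial point, the semigroup law writes $\Psi_s$ as a composition of a bounded number of such maps. Since trajectories are locally uniformly Lipschitz in $s$, this proves (2).

{\em The right derivative.} We argue as in \cite{MinS}. By \eqref{eq:power} and upper semicontinuity, $\vartheta$ is right-continuous along a trajectory $\beta$. Any cluster point of $V(\beta(s'))$ as $s'\downarrow s$ therefore lies in $\co U_{\beta(s)}$ and has maximal norm there, so it equals $V(\beta(s))$. Thus $V\circ\beta$ is right-continuous. Integrating the formula of Lemma~\ref{lem:rigid} gives (3).\qed

\section{The cosmological time and the Cauchy Busemann function}\label{sec:canonical}

In this section only (A1) is assumed. Unless a chart is specified, curves are parametrized by the arc length of a complete Riemannian metric.

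\begin{lemma}\label{lem:control}
\begin{enumerate}
\item Let $c$ be a causal curve from $z$ to $y$. Every $\tilde z$ near $z$ is the initial point of a causal curve whose endpoint and length tend to $y$ and $\ell(c)$ as $\tilde z\to z$. This holds in both time directions.
\item For every compact set there is $C$ such that each maximizing causal curve in it satisfies $\operatorname{ess\,sup}\normL{\gamma'}\le C\operatorname{ess\,inf}\normL{\gamma'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A causal curve in a compact set is a union of a bounded number of overlapping arcs, each inside a chart. So it is enough to work in one chart. There write
\[
 g=-N^2\dd t^2+|P^{-1}(\dd x-Z\,\dd t)|^2,
\]
where the lapse $N$, the vector $Z$ and the positive matrix $P$ are smooth functions of $g$. They are Lipschitz in $x$, with a constant $Ca(t)$ integrable in $t$. Causal curves are the solutions of $\dot x=Z+Pw$ with measurable controls $|w|\le1$, and their length is $\int N\sqrt{1-|w|^2}\,\dd t$.

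For (1), keep the control of $c$, extended by zero, and apply Gronwall's inequality.

For (2) we use the nonsmooth maximum principle \cite[Theorem~5.2.1]{Clarke}. It provides $p_0\in\{0,1\}$ and an absolutely continuous covector $p$, not both identically zero, such that $|\dot p|\le Ca(t)(p_0+|p|)$ and, almost everywhere, $w(t)$ maximizes $p\cdot Pw+p_0N\sqrt{1-|w|^2}$. By Gronwall's inequality, $p_0+|p|$ is positive and varies by a bounded factor. If $p_0=0$, then $|w|=1$ and the curve is null. If $p_0=1$, then $\sqrt{1-|w|^2}=N(N^2+|Pp|^2)^{-1/2}$, which is comparable to $(1+|p|)^{-1}$.
\end{proof}

The next construction is modelled on the clock defect formula and the calibrated times of \cite[Theorem~4.5 and Appendix~A]{MinB}.

\begin{lemma}\label{lem:flat}
Let $\phi:M\to\R$ be upper semicontinuous and rushing. Suppose that it has the same limit $\phi_-\in[-\infty,\infty)$ along all past-inextendible causal curves. For such a curve $\gamma:[0,\infty)\to M$, directed to the past, put
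\[
 \mathcal J(\gamma)=\lim_{s\to\infty}\bigl[\phi(\gamma(s))+\ell(\gamma|_{[0,s]})\bigr],\qquad
 u(q)=\sup_{\gamma(0)=q}\mathcal J(\gamma).
\]
Then $O=\{u>-\infty\}$ is open, $J^+(O)\subset O$, and $u$ is an eikonal function on $O$.
\end{lemma}

\begin{proof}
The bracket is nonincreasing in $s$. Hence $u\le\phi$, and $\mathcal J$ is an infimum of upper semicontinuous functionals. By the limit curve theorem the supremum is attained. The identity $\mathcal J(\gamma)=\ell(\gamma|_{[0,s]})+\mathcal J(\gamma|_{[s,\infty)})$ shows that $u$ is rushing and that $J^+(O)\subset O$. It also shows that optimal curves from points of $O$ stay in $O$ and are calibrated, hence maximizing.

We have $u>\phi_-$ on $O$. This is clear if $\phi_-=-\infty$, and otherwise $\mathcal J=\phi_-+\ell$. So an optimal curve $\gamma$ from $q\in O$ has positive length. By Lemma~\ref{lem:control}(2) it is locally uniformly timelike. For small $s>0$, the coordinate segment from $\gamma(s)$ to any point close enough to $q$ is then timelike. Thus $\liminf_{y\to q}u(y)\ge u(\gamma(s))$, and $u(\gamma(s))\to u(q)$ as $s\to0$. Hence $O$ is open and $u$ is lower semicontinuous on it.

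We claim that $\normL{\gamma'}$ has a positive lower bound on $[0,1]$, uniformly for optimal curves starting in a compact subset of $O$. Otherwise, by Lemma~\ref{lem:control}(2), there are optimal curves $\gamma_j$ from $q_j\to q\in O$ with $\ell(\gamma_j|_{[0,s]})\to0$ for every $s$. Along a subsequence they converge to a past-inextendible curve $\gamma$, and
\[
 u(q)\le\liminf_ju(q_j)\le\limsup_j\phi(\gamma_j(s))\le\phi(\gamma(s))\qquad(s\ge0).
\]
This contradicts $u(q)>\phi_-$.

By the claim, near each point of $O$ there is $R$ such that, for $q,y$ close to that point and $\gamma$ optimal from $q$, the segment from $\gamma(R|y-q|)$ to $y$ is timelike. So $u(y)\ge u(q)-CR|y-q|$. By symmetry $u$ is locally Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
(1) Let $\phi$ be the upper semicontinuous envelope of $\tau$. Write $z\ll y$ if a piecewise $C^1$ timelike curve joins $z$ to $y$. This relation is open, so $z\ll y$ implies $\phi(z)\le\tau(y)$. In particular $\phi$ is finite. It is rushing by Lemma~\ref{lem:control}(1).

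Let $\gamma$ be past inextendible. We choose inductively points $y_i\gg\gamma(i)$, within distance one of $\gamma(i)$, with $y_{i+1}\in J^-(y_i)$. This is possible because, by Lemma~\ref{lem:control}(1), $J^-(y_i)$ is a neighbourhood of $\gamma(i+1)$. The $y_i$ leave every compact set, so they lie on a past-inextendible causal curve. Hence $0\le\phi(\gamma(i))\le\tau(y_i)\to0$. Lemma~\ref{lem:flat} applies with $\phi_-=0$. Then $\mathcal J=\ell$ and $u=\tau$.

(2) The function $d(\Sigma,\cdot)$ is finite and upper semicontinuous, and it is attained on $J^+(\Sigma)$, by compactness and the limit curve theorem. It is positive exactly on the open set $M\setminus J^-(\Sigma)$. It is also lower semicontinuous there: remove a short initial arc from a maximizer and apply Lemma~\ref{lem:control}(1) toward the past. The dual statements hold for $d(\cdot,\Sigma)$. So $d_\Sigma=d(\Sigma,\cdot)-d(\cdot,\Sigma)$ is continuous, and it is rushing by concatenation.

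Next, $d_\Sigma$ is proper on $J^+(\Sigma)$. Suppose instead that $d_\Sigma(z_j)\le k$ for a divergent sequence in $J^+(\Sigma)$. The maximizers from $\Sigma$ to $z_j$ have a future-inextendible limit curve $\gamma$ with $\ell(\gamma|_{[0,s]})=d_\Sigma(\gamma(s))\le k$ for all $s$. This curve is maximizing and has positive length, so it is timelike by Lemma~\ref{lem:control}(2). Its finite length contradicts the assumption.

Thus $d_\Sigma\to\infty$ along every future-inextendible causal curve. In the reversed time orientation, Lemma~\ref{lem:flat} applies to $\phi=-d_\Sigma$ and gives the eikonal function
\[
 u(p)=-\min_\gamma\lim_{s\to\infty}\bigl[d_\Sigma(\gamma(s))-\ell(\gamma|_{[0,s]})\bigr],
\]
where $\gamma$ runs over the future-inextendible causal curves from $p$. The bracket is nondecreasing in $s$.

Each such $\gamma$ meets $\Sigma_k$ for large $k$, so $k-d(p,\Sigma_k)\le-u(p)$. Conversely, take maximizers from $p$ to $\Sigma_k$, along a sequence realizing $\liminf_k[k-d(p,\Sigma_k)]$. By upper semicontinuity of length, the bracket of a limit curve is bounded by this lower limit for every $s$. Hence the limit $b$ exists and equals $-u$.
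\end{proof}

\section{Conclusions}\label{sec:concl}

The persistence of the singularities of $\tau$ and $b$, and the uniqueness of their motion, require control only of the connection and of the Ricci tensor. Through the Einstein equations, the second requirement is a condition on the matter. It allows bounded stress-energy and null or spacelike shells, while timelike shells can destroy both properties. For vacuum developments of $H^s$ data with $s>2$, the Lipschitz semi-flow and the exponential bound of the smooth theory survive, with a rate which is square integrable in time.

We leave three questions open. For merely admissible metrics, we do not know whether the H\"older continuity of $\Psi$ and the power bound \eqref{eq:power} can be improved. We have not extended the finer results of \cite{MinS} on initial points, on the measure of $\cS$ in achronal sets, on $C^{1,1}$ regularity and on the fibres of the semi-flow. Finally, our proofs rely on (A1), so they do not cover vacuum spacetimes which are only known to have curvature in $L^2$.

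\appendix
\section{Singularities which disappear in finite time}\label{app:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We take $n=1$. The product with a flat torus gives the other dimensions, since it does not change $\tau$.

Let $k$ be a continuous odd function on $S^1=\R/2\pi\mathbb Z$ such that $k^2$ is Lipschitz, $0<k\le1/2$ on $(0,\pi)$, and
\[
 t_*=\int_0^\pi\frac{\dd x}{k(x)}<\infty .
\]
Put $F(x)=\int_0^xk$ and $h(x)=-F(x)+(1+\cos x)/4$. Both functions are even and periodic, and $|h'|\le3/4$. Consider
\[
 M=\{(t,x)\in\R\times S^1:t>h(x)\},\qquad g=\bigl(1-k(x)^2\bigr)(-\dd t^2+\dd x^2).
\]
The metric is Lipschitz. Along future causal curves $\frac{\dd}{\dd t}(t-h(x))\ge1/4$. So the levels of $t-h$ are compact Cauchy hypersurfaces, and $\tau\le4(t-h)$. Thus $\tau$ is regular, and it is an eikonal function by Theorem~\ref{thm:canonical}.

{\em There are no late singularities.} The $C^1$ function $\phi=t+F(x)$ satisfies $g(\nabla\phi,\nabla\phi)=-1$. It is rushing, and its calibrated curves are the solutions of $\dot x=-k(x)$. On the boundary of $M$ we have $\phi=(1+\cos x)/4\ge0$. Hence $\tau\le\phi$.

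Every point with $t>h(\pi)+t_*$ is reached from $(h(\pi),\pi)$ by a solution of $\dot x=-k(x)$. Indeed, a solution may wait at $x=\pi$ for any time, and then reach any given position within time $t_*$. Since $\phi(h(\pi),\pi)=0$, it follows that
\[
 \tau=\phi\qquad\text{for }t>h(\pi)+t_* .
\]
In this region $\tau$ is $C^1$, and the $C^\tau$-causal curves are the solutions of $\dot x=-k(x)$. They branch at every point of the line $x=\pi$.

{\em There is an early singularity.} Suppose that $\tau$ is differentiable at every point of the line $x=0$. By symmetry $\partial_x\tau=0$ there, so $\partial_t\tau=1$. Then $\tau(t,0)=t-h(0)=t-1/2$. This contradicts $\tau(t,0)=\phi(t,0)=t$ for large $t$. Hence $\cS\ne\varnothing$.

{\em The two metrics.} For (1), take $k(x)=\frac14\sin x\,\log^2(e/\sin x)$ on $(0,\pi)$. Then $t_*<\infty$, $k^2$ is $C^1$, and $|(k^2)''|\le C\log^4(e/|\sin x|)$. So $g\in W^{2,p}_{\rm loc}$ for all finite $p$. The same bound holds for $|\Ric|$, and its integral over an $x$-interval of small length $r$ is $O(r\log^4(1/r))$.

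For (2), take $k(x)=\frac12\sqrt{\sin x}$ on $(0,\pi)$. Then $k^2=|\sin x|/4$, and $\Ric$ is a bounded function plus Dirac masses on the timelike lines $x=0$ and $x=\pi$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACNS} P. Albano, P. Cannarsa, K. T. Nguyen and C. Sinestrari, Singular gradient flow of the distance function and homotopy equivalence, Math. Ann. 356 (2013), 23--43.
\bibitem{AGH} L. Andersson, G. J. Galloway and R. Howard, The cosmological time function, Class. Quantum Grav. 15 (1998), 309--322.
\bibitem{BI} C. Barrab\`es and W. Israel, Thin shells in general relativity and cosmology: the lightlike limit, Phys. Rev. D 43 (1991), 1129--1142.
\bibitem{BGP} F. Bouchut, F. Golse and C. Pallard, Nonresonant smoothing for coupled wave + transport equations and the Vlasov--Maxwell system, Rev. Mat. Iberoam. 20 (2004), 865--892.
\bibitem{BGMOS} M. Braun, N. Gigli, R. J. McCann, A. Ohanyan and C. S\"amann, An elliptic proof of the splitting theorems from Lorentzian geometry, arXiv:2410.12632.
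\bibitem{BS} M. Braun and M. S\'alamo Candal, Comparison theory for Lipschitz spacetimes, arXiv:2603.24195.
\bibitem{CCF} P. Cannarsa, W. Cheng and A. Fathi, Singularities of solutions of time dependent Hamilton--Jacobi equations. Applications to Riemannian geometry, Publ. Math. IH\'ES 133 (2021), 327--366.
\bibitem{CCHW} P. Cannarsa, W. Cheng, J. Hong and W. Wei, On the cut locus of Hamilton--Jacobi equations I: structure and propagation via the touching approach, arXiv:2609.02879.
\bibitem{CG} P. T. Chru\'sciel and J. D. E. Grant, On Lorentzian causality with continuous metrics, Class. Quantum Grav. 29 (2012), 145001.
\bibitem{Clarke} F. H. Clarke, {\em Optimization and Nonsmooth Analysis}, Wiley, 1983.
\bibitem{GT} R. Geroch and J. Traschen, Strings and other distributional sources in general relativity, Phys. Rev. D 36 (1987), 1017--1031.
\bibitem{Almost} N. Gigli, M. Graf, R. J. McCann, A. Ohanyan, E. Woolgar and M. Zanardini, Almost-splitting of spacetimes under timelike sectional curvature bounds, arXiv:2610.10051.
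\bibitem{GS} R. T. Glassey and W. A. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, Arch. Ration. Mech. Anal. 92 (1986), 59--90.
\bibitem{GL} M. Graf and E. Ling, Maximizers in Lipschitz spacetimes are either timelike or null, Class. Quantum Grav. 35 (2018), 087001.
\bibitem{GSS} S. N. Gurbatov, A. I. Saichev and S. F. Shandarin, The large-scale structure of the universe in the frame of the model equation of non-linear diffusion, Mon. Not. R. Astron. Soc. 236 (1989), 385--402.
\bibitem{HW} P. Hartman and A. Wintner, On the problems of geodesics in the small, Amer. J. Math. 73 (1951), 132--148.
\bibitem{KP} K. A. Khan and R. Penrose, Scattering of two impulsive gravitational plane waves, Nature 229 (1971), 185--186.
\bibitem{KR03} S. Klainerman and I. Rodnianski, Improved local well-posedness for quasilinear wave equations in dimension three, Duke Math. J. 117 (2003), 1--124.
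\bibitem{KR} S. Klainerman and I. Rodnianski, Rough solutions of the Einstein-vacuum equations, Ann. of Math. 161 (2005), 1143--1193.
\bibitem{LLS} C. Lange, A. Lytchak and C. S\"amann, Lorentz meets Lipschitz, arXiv:2009.08834.
\bibitem{Metsch} A. Metsch, On the locus of multiple maximizing geodesics on a globally hyperbolic spacetime, arXiv:2507.22737.
\bibitem{MinC} E. Minguzzi, Causality theory for closed cone structures with applications, Rev. Math. Phys. 31 (2019), 1930001.
\bibitem{MinB} E. Minguzzi, A Cauchy Busemann function approach to the geometry of cosmological spacetimes with applications to Bartnik's conjecture, arXiv:2610.17092.
\bibitem{MinS} E. Minguzzi, Singularities of the cosmological time and Cauchy Busemann functions: invariance, uniqueness and global timelike propagation, arXiv:2611.38939.
\bibitem{Sam} C. S\"amann, Global hyperbolicity for spacetimes with continuous metrics, Ann. Henri Poincar\'e 17 (2016), 1429--1455.
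\bibitem{Sha} V. A. Sharafutdinov, The Pogorelov--Klingenberg theorem for manifolds homeomorphic to $\R^n$, Siberian Math. J. 18 (1977), 649--657.
\bibitem{ST} H. F. Smith and D. Tataru, Sharp local well-posedness results for the nonlinear wave equation, Ann. of Math. 162 (2005), 291--366.
\end{thebibliography}
\end{document}
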